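# Finite-Range Gaussian Operations and States beyond the Periodic Table

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong and Guaita classified translation-invariant fermionic Gaussian operations with exponential tails up to continuous deformation, and determined which Gaussian states they disentangle. Quantum cellular automata obey stricter rules: the range is finite, and a trivial operation must be exactly a finite-depth circuit. We solve the Gaussian problem under these rules, in every dimension and all ten Altland-Zirnbauer classes, without assuming translation symmetry. In two, three and four dimensions, every operation is a symmetric Gaussian circuit once ancillas are added. From five dimensions on there are new phases, which no invariant of the periodic table detects. They form finite groups whose orders grow without bound. We also compute the kernel and cokernel of the unitary-to-state homomorphism. As applications, we determine in which dimensions all finite-range projectors have compactly supported orthonormal Wannier bases after trivial bands are added, and we construct a quantum walk that is not a product of coins and shifts, even with ancillas.

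*Introduction.—* Gapped free fermions in the ten Altland-Zirnbauer (AZ) classes are organized by the periodic table [1]. Gong and Guaita [2] extended this table from fermionic Gaussian states (fGSs) to fermionic Gaussian operations (fGOs). They also computed the homomorphism that sends an operation to the state it prepares. Their operations are translation invariant, may have exponential tails, and are identified when they can be deformed into each other.

The theory of quantum cellular automata (QCA) asks a finer question: is a unitary of strictly finite range exactly a finite-depth circuit? The answer is known in one dimension [3,4] and, for unrestricted gates, in two [5,6]. Nontrivial spin QCA exist in three dimensions [7], and QCA in different dimensions are related by $K$-theoretic delooping [8]. Clifford QCA have been classified in all dimensions by algebraic $L$-theory [9,10].

Less is known for free fermions. Read [11] showed that strong invariants vanish in dimension $d\ge2$ for bands spanned by compactly supported functions. This does not decide whether a finite-range projector has a compactly supported *orthonormal* basis. Sathe, Harper and Roy [12] constructed such bases in one dimension and for nearest-neighbor projectors, and left the general case open. Similarly, one-dimensional quantum walks factorize into coins and shifts [13], and Farrelly [14] asked whether this persists in higher dimensions.

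Here we classify finite-range fGOs up to Gaussian circuits for all $d\ge1$ and all AZ classes, with arbitrary disorder, and determine their action on finite-range fGSs. The strong invariants of Ref. [2] turn out to be complete for operations in $d\le4$. In higher dimensions they miss infinite families of phases.

*Finite-range Gaussian states and operations.—* Each site of $\mathbb Z^d$ carries finitely many fermion modes, and their number may vary. An fGO is specified by its orthogonal action on Majorana operators, and a pure fGS by its covariance matrix. We require these matrices to have *finite range*: their entries vanish beyond some fixed distance.

A *lattice space* over an algebra $\mathbb F$ is a Hilbert sum $X=\bigoplus_rX_r$ of finite-dimensional $\mathbb F$-spaces. The symmetry analysis of Ref. [2] involves only on-site matrices, so it applies without translation symmetry. It identifies a symmetric fGO with an $\mathbb F$-linear unitary on a lattice space, and a symmetric fGS with the structure in Table I. The operations that fix a product state are the unitaries over a second algebra $\mathbb E$.

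**Table I.** Algebras of the AZ classes. The map $\iota_d$ is defined before Theorem 2. Four integers give its multiplier for $d\equiv2,4,6,0 \pmod 8$.

| AZ | $\mathbb F$ | $\mathbb E$ | State | $\iota_d$ |
|---|---|---|---|---|
| A, AI, AII | $\mathbb C,\mathbb R,\mathbb H$ | $\mathbb F\times\mathbb F$ | projection | sum |
| AIII, BDI, CII | $\mathbb E\times\mathbb E$ | $\mathbb C,\mathbb R,\mathbb H$ | unitary $q:X_2\to X_1$ | diagonal |
| D | $\mathbb R$ | $\mathbb C$ | unitary, $\Gamma^2=-1$ | 2, 0, 1, 1 |
| DIII | $\mathbb C$ | $\mathbb H$ | antiunitary, $\Gamma^2=-1$ | 2, 0, 1, 0 |
| C | $\mathbb H$ | $\mathbb C$ | unitary, $\Gamma^2=-1$ | 1, 1, 2, 0 |
| CI | $\mathbb C$ | $\mathbb R$ | antiunitary, $\Gamma^2=1$ | 1, 0, 2, 0 |

*Circuit equivalence.—* A *gate* is generated by an $\mathbb F$-linear anti-Hermitian matrix on finitely many sites. A *layer* consists of gates on disjoint regions of uniformly bounded diameter, and a *circuit* is a finite product of layers.

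Two fGOs are equivalent if they differ by a circuit after both are extended by the identity on ancillas. Two fGSs are equivalent if a circuit relates them after symmetric Gaussian product states are added. We write $Q_d(\mathbb F)$ and $S_d$ for the resulting classes, with addition given by direct sum.

The number of ancillas is finite at each site but need not be uniformly bounded. This convention makes shifts trivial for $d\ge2$ [6]. Theorem 3 gives a version with bounded ancillas for periodic systems.

*Classifications.—* Since $Q_d(\mathbb E\times\mathbb E)=Q_d(\mathbb E)^2$, three cases cover all ten classes.

**Theorem 1.** *Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$. Then $Q_1=\mathbb Z$ and $Q_2=Q_3=Q_4=0$. For $d\ge5$ the group $Q_d(\mathbb F)$ is given by Table II. For $d\ge2$, the strong invariant of Ref. [2] vanishes on every finite-range fGO.*

**Table II.** $Q_d(\mathbb F)$ for $d\ge5$, with $n=2^{d/2-2}$ and $\mathbb Z_1=0$.

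| $d \bmod 8$ | 5 | 6 | 7 | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|---|---|---|
| $\mathbb R$ | 0 | $\mathbb Z_{n/2}$ | 0 | $\mathbb Z_2$ | $\mathbb Z_2$ | $\mathbb Z_n$ | 0 | 0 |
| $\mathbb C$ | 0 | $\mathbb Z_n$ | 0 | $\mathbb Z_n$ | 0 | $\mathbb Z_n$ | 0 | $\mathbb Z_n$ |
| $\mathbb H$ | $\mathbb Z_2$ | $\mathbb Z_{2n}$ | $\mathbb Z_2$ | 0 | 0 | $\mathbb Z_n$ | $\mathbb Z_2$ | $\mathbb Z_2$ |

The first new phases are $Q_5(\mathbb H)=Q_6(\mathbb C)=Q_8(\mathbb R)=\mathbb Z_2$. All proofs are in the Supplemental Materials, and we outline the mechanism here.

Cutting an fGO along a hyperplane leaves a finite-range projection in $d-1$ dimensions. The fGO is trivial exactly when this projection, with trivial bands added, has a compactly supported orthonormal basis. Algebraic $K$-theory does not control orthonormality. $L$-theory does, but only after modes of *negative* norm are added.

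Our main step computes the obstruction to removing those modes. For $d\ge2$ it gives an exact sequence
$$0\to\operatorname{coker}\sigma_{d-2}\to Q_d\to\ker\sigma_{d-1}\to0. \tag{1}$$
Here $\sigma_j$ takes a $j$-dimensional Hamiltonian which, together with its inverse, has finite range, and returns the strong invariant of its negative-energy bands. In class A and dimension $2k\ge2$, its image is $2^{k-1}\mathbb Z$. This power of two is familiar from twisted signatures [15,16], and it is what destroys the periodicity.

For an example, take five anticommuting Hermitian unitary $4\times4$ matrices $\alpha_\mu$. Put $w_\mu=1-\cos k_\mu$ and
$$\delta=\sum_{\mu=1}^5(w_\mu+i\alpha_\mu\sin k_\mu)-1,\qquad \gamma=\Big(\tfrac1{\sqrt2}(1-e^{ik_\mu})(1-e^{ik_\nu})1_4\Big)_{\mu<\nu},$$
where $\gamma$ is a column of ten blocks. Since $\sin^2k_\mu=2w_\mu-w_\mu^2$,
$$\delta^\dagger\delta=1+2\sum_{\mu<\nu}w_\mu w_\nu=1+\gamma^\dagger\gamma .$$
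The matrix $\delta$ is a negative scalar only at $\boldsymbol k=0$, which is a regular point. Its winding number is therefore $\pm1$ [17].

On vectors $(x,y)$ with $\gamma^\dagger x=\delta^\dagger y$, the form $\|x\|^2-\|y\|^2$ is positive. Lemma 2 realizes this space as the image of a translation-invariant finite-range projection $p(k_1,\dots,k_5)$ of rank 40. Because the winding number is odd,
$$U=1-p+e^{ik_6}p \tag{2}$$
generates $Q_6(\mathbb C)$.

*Relations between Gaussian states and operations.—* Following Ref. [2], we call an operation *genuinely dynamical* if it is nontrivial but prepares a trivial state. A state is *disentanglable* if some symmetric fGO, now of finite range, prepares it from a product state. Let $\iota_d:Q_d(\mathbb E)\to Q_d(\mathbb F)$ be induced by the inclusion of the operations that fix a product state.

**Theorem 2.** *In every AZ class and for every $d\ge1$, $S_d$ is a group and the sequence*
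$$Q_d(\mathbb E)\xrightarrow{\iota_d}Q_d(\mathbb F)\to S_d\to Q_{d+1}(\mathbb E)\xrightarrow{\iota_{d+1}}Q_{d+1}(\mathbb F) \tag{3}$$
*is exact. The second arrow is the unitary-to-state homomorphism, and $\iota_d$ is given in Table I. In the last four classes, $\iota_1$ has the multiplier listed for $d\equiv2$, and $\iota_d=0$ for odd $d\ge3$.*

Thus the genuinely dynamical operations are the nonzero elements of $\operatorname{im}\iota_d$. The disentanglable states form $\operatorname{coker}\iota_d$, and the quotient of $S_d$ by them is $\ker\iota_{d+1}$.

For $d=1$ we recover the periodic table. For $d=2,3$ we obtain $S_d=0$: with ancillas, every finite-range fGS is prepared exactly by a symmetric Gaussian circuit. New states first appear in $d=4$.

**Table III.** Disentanglable subgroup / non-disentanglable quotient of $S_d$. A single 0 means $S_d=0$.

| AZ | $d=4$ | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
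| A | 0 | 0 / $\mathbb Z_2$ | 0 | 0 / $\mathbb Z_4$ | 0 |
| AIII | 0 | 0 | $\mathbb Z_2$ / 0 | 0 | $\mathbb Z_4$ / 0 |
| AI | 0 | 0 | 0 | 0 / $\mathbb Z_2$ | 0 / $\mathbb Z_2$ |
| BDI | 0 | 0 | 0 | 0 | $\mathbb Z_2$ / 0 |
| D | 0 | 0 / $\mathbb Z_2$ | 0 | 0 / $\mathbb Z_2$ | 0 |
| DIII | 0 / $\mathbb Z_2$ | 0 / $\mathbb Z_2$ | 0 / $\mathbb Z_2$ | 0 | $\mathbb Z_4$ / 0 |
| AII | 0 / $\mathbb Z_2$ | 0 / $\mathbb Z_4$ | 0 / $\mathbb Z_2$ | 0 | 0 |
| CII | 0 | $\mathbb Z_2$ / 0 | $\mathbb Z_4$ / 0 | $\mathbb Z_2$ / 0 | 0 |
| C | 0 | $\mathbb Z_2$ / 0 | $\mathbb Z_2$ / 0 | $\mathbb Z_2$ / $\mathbb Z_4$ | 0 |
| CI | 0 | 0 | $\mathbb Z_2$ / 0 | 0 / $\mathbb Z_2$ | $\mathbb Z_4$ / $\mathbb Z_2$ |

*Discussions.—* The same groups govern crystals. Call an object *periodic* if it is invariant under $m\mathbb Z^d$ for some $m$, which we allow to increase. A *shift* is a periodic permutation of an on-site orthonormal $\mathbb F$-basis.

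**Theorem 3.** *Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, and $d\ge2$.*

*(a) Every class in $Q_d$ has a periodic representative.*

*(b) A periodic finite-range projection $p$ on $\mathbb Z^{d-1}$ has a periodic compactly supported orthonormal $\mathbb F$-basis, after finitely many trivial bands are added, if and only if $1-p+e^{ik_d}p$ is zero in $Q_d$.*

*(c) A periodic finite-range fGO is, with periodic ancillas, a product of periodic layers and shifts if and only if it is zero in $Q_d$.*

This answers the Wannier question of Ref. [12] in its stable form. Such bases always exist up to spatial dimension 4 in class A. Time-reversal-symmetric ones always exist up to dimension 6 in class AI and dimension 3 in class AII. Each bound is sharp.

Likewise, every periodic quantum walk in $d\le5$ is, with ancillas, a product of local gates and shifts. The walk (2) is not, even with position-dependent gates.

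Number-conserving bosonic Gaussian operations are described by the same unitary matrices as classes A, AI and AII [2]. Theorems 1 and 3 therefore classify them too.

*Summary and outlook.—* We have classified finite-range fGOs up to exact Gaussian circuits and computed their action on finite-range fGSs. Three questions remain open. We have not bounded the depth or the number of ancillas. We have not resolved the group extension in Eq. (3) when both ends contribute. Finally, our obstructions concern Gaussian gates, and we do not know whether interacting gates can remove them.

---

# Supplemental Materials

Section I fixes notation and states the results we cite. Sections II and III derive Eq. (1), and Sections IV–VI prove Theorems 1–3. Product algebras are treated factor by factor, so we take $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$ except in Section V.

## I. Forms and their invariants

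### A. Definitions

Let $\mathcal A_j$ be the category of lattice spaces on $\mathbb Z^j$ and bounded finite-range operators. Let $\mathcal B_j$ be its norm closure. Operators lie in $\mathcal A_j$ unless stated otherwise. *Invertible* means that a bounded inverse exists. That inverse lies in $\mathcal B_j$ but need not have finite range.

Distances are measured in the maximum norm. We write $\Pi_r$ for the projection onto site $r$, $\chi_a$ for the projection onto last coordinate $\ge a$, and $z$ for the unit translation along the last axis. The symbol $(a;b)$ denotes a column.

A *standard form* is a lattice space $Y\oplus N$ with the indefinite inner product $\eta=1_Y\oplus(-1_N)$. For a map $w$ from $\eta$ to $\eta'$, put $w^\ddagger=\eta w^\dagger\eta'$.

- A *form* is an operator $e=e^2=e^\ddagger$, viewed as its image with inner product $\eta$.
- An *isometry* from $e$ to $e'$ is an operator $w=e'we$ with $w^\ddagger w=e$ and $ww^\ddagger=e'$.
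- An *automorphism* is an isometry from a standard form to itself.
- A form is *positive* if $\langle x,\eta x\rangle\ge c\|x\|^2$ on its image for some $c>0$.

Every nonsingular Hermitian form in the idempotent completion of $\mathcal A_j$ is a form in this sense. Indeed, its sum with its negative is hyperbolic, hence a summand of a standard form.

Let $GW_j$ be the Grothendieck group of isometry classes of forms. Let $P_j$ be that of ordinary projections, for which $N=0$. Since $e\oplus(1-e)$ is standard, two forms have the same class exactly when they become isometric after adding a common standard form. In $P_j$ that standard form must have $N=0$.

For $j\ge1$, split $X=X_+\oplus X_-$ using $\chi_0$, and put $X^\infty=\bigoplus_{n\ge1}(z^nX_+\oplus z^{-n}X_-)$. This space is finite-dimensional at each site. Moving every copy one step outward gives a unitary
$$X\oplus X^\infty\cong X^\infty \tag{S1}$$
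that commutes with $\chi_0$. Hence standard forms have class zero for $j\ge1$.

In particular, $[p]=0$ in $P_j$ means that $p\oplus1=ww^\dagger$ for some $w$ with $w^\dagger w=1$. The columns of $w$ are then an orthonormal basis with supports of bounded size.

### B. Negative parts

Let $U=u|U|$ be the polar decomposition of an automorphism. From $\eta U^\dagger U\eta=(U^\dagger U)^{-1}$ we see that $u|U|^t$ is a path of automorphisms over $\mathcal B_j$, and that $u$ commutes with $\eta$.

The $N\to N$ block $\delta$ of any automorphism is invertible, because $\delta^\dagger\delta\ge1$ and $\delta\delta^\dagger\ge1$. We call it the *corner*. The polar path shows that $\kappa(U)=[\delta]\in K_1(\mathcal B_j)$ is a homomorphism.

For $U=2e-1$ the polar path consists of involutions. Nearby forms are isometric over $\mathcal B_j$, through $e'e(ee'e)^{-1/2}$. So $e$ is isometric over $\mathcal B_j$ to a sum $e_+\oplus e_-$ of projections on $Y$ and $N$. An isometry between two such sums again has an invertible corner. Therefore
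$$\sigma_j:GW_j\to K_0(\mathcal B_j),\qquad[e]\mapsto[e_-]$$
is well defined. It vanishes on positive forms.

### C. Cited results

A *stack* is an object defined on a subset $I$ of the axes and repeated along the others.

**(K)** [17,18] The topological $K$-groups of $\mathcal B_j$ are those of the Roe algebra of $\mathbb Z^j$. Those of a half-space vanish, and
$$s:K_0(\mathcal B_{j-1})\to K_1(\mathcal B_j),\qquad[p]\mapsto[zp+1-p]$$
is an isomorphism. The $K$-groups of translation-invariant operators are direct sums, over subsets $I$, of stacks of $|I|$-dimensional strong classes. The map to $K_*(\mathcal B_j)$ projects onto the *top* summand, where $I$ contains all axes. (The case $\mathbb H$ follows from the real case by tensoring.) The groups $K_0(\mathcal B_j)$ are:

| $j\bmod8$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $\mathbb R$ | $\mathbb Z$ | 0 | 0 | 0 | $\mathbb Z$ | 0 | $\mathbb Z_2$ | $\mathbb Z_2$ |
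| $\mathbb C$ | $\mathbb Z$ | 0 | $\mathbb Z$ | 0 | $\mathbb Z$ | 0 | $\mathbb Z$ | 0 |
| $\mathbb H$ | $\mathbb Z$ | 0 | $\mathbb Z_2$ | $\mathbb Z_2$ | $\mathbb Z$ | 0 | 0 | 0 |

For $j\equiv0,2,4,6$, the changes of scalars $\mathbb E\to\mathbb F$ act by the four multipliers in Table I.

**(L1)** [19,20] A Karoubi filtration of an additive category with involution gives long exact sequences in nonconnective algebraic $K$-theory and in $L=L^{\langle-\infty\rangle}$. Both theories vanish on categories with an Eilenberg swindle. If 2 is invertible and the negative $K$-groups vanish, $L_0$ is the Witt group of the idempotent completion.

**(L2)** [20] There is a natural splitting
$$L_0(\mathbb F[\mathbb Z^j])=\bigoplus_IL_{-|I|}(\mathbb F).$$
The summand $I$ is embedded by the product with the symmetric signatures of the circles in $I$. Projection onto the top summand is obtained by regarding Laurent polynomials as finite-range matrices and applying $j$ boundary maps.

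The groups $L_n(\mathbb F)$ are 4-periodic and vanish for odd $n$. The group $L_0$ is $\mathbb Z$, generated by $\langle1\rangle$. The group $L_2$ is $0,\mathbb Z,\mathbb Z_2$ for $\mathbb R,\mathbb C,\mathbb H$, generated in the last two cases by the skew-Hermitian form $\langle i\rangle$.

We also use that the negative algebraic $K$-groups of $\mathbb F[\mathbb Z^j]$ vanish, and that its finitely generated projective modules are stably free.

## II. Reduction to a hyperplane

This section adapts the flow index [3,4] and the delooping argument of Ref. [21].

**Proposition 1.** *Let $d\ge1$.*

*(a) $Q_d\cong P_{d-1}$, with $zp+1-p$ corresponding to $-[p]$.*

*(b) The image of $\kappa$ in $K_1(\mathcal B_d)$ is $s(\operatorname{im}\sigma_{d-1})$.*

*Proof. The index.* Let $U$ be an automorphism of range $\ell$, and let $b-a\ge\ell$. Then $E_{ab}(U)=U\chi_aU^{-1}-\chi_b$ is a form supported in a slab, which we regard as a lattice space on $\mathbb Z^{d-1}$. Define
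$$\operatorname{ind}U=[E_{ab}(U)]-[\chi_a-\chi_b]$$
in $GW_{d-1}$, or in $P_{d-1}$ when we consider only unitaries.

Raising $b$ or lowering $a$ adds isometric forms to the two terms, so the index does not depend on $a,b$. It is additive because
$$E_{ac}(UV)=UE_{ab}(V)U^{-1}+E_{bc}(U)$$
is an orthogonal sum. It vanishes on automorphisms supported in a half-space along the last axis, and hence on layers. It is surjective, since $U_e=ze+1-e$ has index $-[e]$.

*Decoupling.* Suppose $\operatorname{ind}U=0$. The forms $U\chi_0U^{-1}$ and $\chi_0$ agree outside a slab. Their restrictions to the slab have equal classes, and so do the complements of these restrictions. After adding ancillas at last coordinates $0$ and $-1$, both pairs are isometric.

The two isometries combine into an automorphism $W$, supported in the slab, such that $WU$ commutes with $\chi_0$. Thus $U=W^{-1}U_+U_-$, and each factor is supported in a half-space.

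*Proof of (a).* It remains to show that a unitary $V$ supported in a half-space is a circuit with ancillas. Let $V_n$ be a copy of $V$ translated $n$ steps into that half-space, with $V_0=V$. Only finitely many copies meet each site, and
$$V\oplus1\oplus1\oplus\cdots=(V_0\oplus V_1^\dagger\oplus V_2\oplus\cdots)(1\oplus V_1\oplus V_2^\dagger\oplus\cdots).$$
Let $J=\prod_rJ_r$ rotate each site of copy $n$ by $\pi/2$ into the corresponding site of copy $n+1$. As in Ref. [22],
$$V_n\oplus V_{n+1}^\dagger=\Big[\prod_r(V_n\oplus1)J_r(V_n^\dagger\oplus1)\Big]J^{-1}.$$
The gates in the bracket commute and lie within distance $\ell+1$ of $r$. Sorting $r$ modulo $2\ell+3$ arranges them into finitely many layers, simultaneously for all pairs in one factor. The same holds for $J^{-1}$, so both factors are circuits.

*Proof of (b).* By (K), $\kappa$ vanishes on automorphisms supported in a half-space, and hence on the kernel of the index. Its image is therefore generated by the $\kappa(U_e)$. Deforming $e$ to $e_+\oplus e_-$ gives $\kappa(U_e)=s[e_-]$. ∎

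## III. Removing modes of negative norm

### A. Finite-range square roots

The first lemma is Dritschel's argument [23], which does not need translation symmetry.

**Lemma 1.** *If $g\ge c>0$ has finite range, then $g=f^\dagger f$ for a finite-range $f$ into another lattice space.*

*Proof.* Take $L$ larger than the range of $g$. Two sites $r,r'$ within that range lie together in $L^j\phi_{rr'}$ cubes of side $L$, where $\phi_{rr'}=\prod_\mu(1-|r_\mu-r'_\mu|/L)$. Put $g'_{rr'}=g_{rr'}/\phi_{rr'}$ for these pairs, and zero otherwise.

Since $g$ has finitely many nonzero diagonals, $\|g'-g\|\to0$ as $L\to\infty$. So $g'\ge0$ for large $L$, and
$$g=L^{-j}\sum_C\Pi_Cg'\Pi_C ,$$
where $\Pi_C$ projects onto the cube $C$. Let $f$ have components $L^{-j/2}(\Pi_Cg'\Pi_C)^{1/2}$, each placed at the lowest corner of its cube. ∎

**Lemma 2.** *Every positive form is isometric to a projection, and so defines a class in $P_j$.*

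*Proof.* The operator $e^\dagger\eta e+(1-e)^\dagger(1-e)$ is bounded below by a positive constant. Write it as $f^\dagger f$, and give the target of $f$ the form $+1$. Then $w=fe$ satisfies $w^\ddagger w=\eta e^\dagger\eta e=e$, and $ww^\ddagger$ is a projection. ∎

The next lemma says that square roots are essentially unique. For operators with the same domain, write $f\approx f'$ if $W(f;0)=(f';0)$ for a finite-range unitary $W$ between enlarged targets. This is an equivalence relation.

**Lemma 3.** *If $a^\dagger a=b^\dagger b$ and $\epsilon>0$, then $(\epsilon1;a)\approx(\epsilon1;b)$.*

*Proof.* Associate with $f$ the family $g_r=f^\dagger\Pi_rf$. Its members are positive, uniformly bounded, and supported near $r$. Every such family arises in this way, by taking square roots. Two operators with the same family differ by an on-site unitary after enlargement. So $\approx$ is a relation between families.

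Suppose that operators $T_{rr'}\ge0$ vanish beyond a fixed distance $|r-r'|$, and that $\sum_{r'}T_{rr'}\le g_r$. Then
$$(g_r)\approx\Big(g_r-\sum_{r'}T_{rr'}+\sum_{r'}T_{r'r}\Big). \tag{S2}$$
To see this, represent $g_r$ by the components $(g_r-\sum_{r'}T_{rr'})^{1/2}$ and $T_{rr'}^{1/2}$, all placed at $r$. Moving each component $T_{rr'}^{1/2}$ from $r$ to $r'$ is a finite-range unitary.

Let $a_r,b_r$ be the families of $a,b$, supported within distance $\ell$ of $r$. Their differences $c_r=a_r-b_r$ sum to zero. In analogy with the currents of Ref. [3], set
$$J_{rr'}=\tfrac12\{\Pi_{r'},c_r\}-\tfrac12\{\Pi_r,c_{r'}\}.$$
These operators are Hermitian and uniformly bounded, and they satisfy $J_{rr'}=-J_{r'r}$ and $\sum_{r'}J_{rr'}=c_r$. They vanish for $|r-r'|>\ell$ and are supported in the ball of radius $2\ell$ about $r$.

Let $B_r$ project onto that ball, let $\nu$ be its number of sites, and put $\beta=\epsilon^2/\nu$. Apply (S2) with $T_{rr'}=\beta\Pi_r$ for $|r-r'|\le2\ell$. This gives
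$$(\epsilon^2\Pi_r+a_r)\approx(\beta B_r+a_r),$$
and likewise for $b$.

Now let $T_{rr'}$ be the positive part of $J_{rr'}/m$. For large $m$ we have $\sum_{r'}T_{rr'}\le\beta B_r$ for every $r$. Moreover, $T_{rr'}-T_{r'r}=J_{rr'}/m$. So (S2) takes the family $\beta B_r+(1-t)a_r+tb_r$ from $t$ to $t+1/m$. After $m$ steps we reach $t=1$. ∎

### B. The exact sequence

**Proposition 2.** *For $j\ge1$ there is an exact sequence, compatible with changes of scalars,*
$$0\to\operatorname{im}\kappa\to K_1(\mathcal B_j)\xrightarrow{\partial}P_j\to GW_j\xrightarrow{\sigma_j}K_0(\mathcal B_j).$$

*Proof. Step 1: frames.* A *frame* is a column $v=(\gamma;\delta):N\to Y\oplus N$ with invertible corner $\delta$ and $\delta^\dagger\delta-\gamma^\dagger\gamma=1$. It embeds $-1_N$ isometrically. Its complement is the form $M(v)=1+vv^\dagger\eta$.

The image of $M(v)$ consists of the vectors $(x;y)$ with $y=(\gamma\delta^{-1})^\dagger x$. Since
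$$(\gamma\delta^{-1})^\dagger(\gamma\delta^{-1})=1-(\delta\delta^\dagger)^{-1}\le1-\|\delta\|^{-2},$$
the form $M(v)$ is positive.

Conversely, an isometric embedding of $-1_N$ with positive complement is a frame. Indeed, $\delta^\dagger\delta\ge1$, and a nonzero $y\in\ker\delta^\dagger$ would give a negative vector $(0;y)$ in the complement.

Frames compose as $v'\circ v=(1_Y\oplus v')v=(\gamma;\gamma'\delta;\delta'\delta)$, and
$$M(v'\circ v)\cong M(v)\oplus M(v'). \tag{S3}$$
The frame $b_\theta=(\sinh\theta;\cosh\theta)$ has standard complement $1_N$.

*Step 2: definition of $\partial$.* Suppose $v$ and $v'$ have the same corner, so that $\gamma^\dagger\gamma=\gamma'^\dagger\gamma'$. For $\theta>0$,
$$v\circ b_\theta=(\sinh\theta;\ \gamma\cosh\theta;\ \delta\cosh\theta).$$
By Lemma 3, a unitary between the enlarged positive parts maps $v\circ b_\theta$ to $v'\circ b_\theta$. With (S3), this gives $[M(v)]=[M(v')]$ in $P_j$. Composing with a further $b_\theta$ extends the conclusion to corners that differ by a positive scalar.

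For any invertible $\delta$, Lemma 1 applied to $\lambda^2\delta^\dagger\delta-1$ gives a frame $v$ with corner $\lambda\delta$ once $\lambda$ is large. We may thus define $\partial\delta=[M(v)]$. This is additive under direct sums and products, and $\partial1=0$.

*Step 3: homotopy invariance.* Let $\|x\|<1$, and choose $\theta$ so that $x'=x/\tanh^2\theta$ also has norm below 1. Lemma 1 gives $f$ with $x'^\dagger x'+f^\dagger f=1$. The frame
$$(x'\sinh\theta;\ f\sinh\theta;\ \cosh\theta)$$
has a scalar corner, so its complement has class zero. Apply the automorphism
$$\begin{pmatrix}\cosh\theta&\sinh\theta\\ \sinh\theta&\cosh\theta\end{pmatrix}$$
to its first and last components. The complement is unchanged up to isometry, and the corner becomes $(1+x)\cosh^2\theta$. Hence $\partial(1+x)=0$.

Every invertible element of $\mathcal B_j$ has a finite-range approximate inverse $\zeta$. All finite-range $\delta$ near that element satisfy $\|\zeta\delta-1\|<1$, so $\partial\delta=-\partial\zeta$. Therefore $\partial$ extends to a locally constant function on the invertibles of $\mathcal B_j$. It thus defines a homomorphism on $K_1(\mathcal B_j)$.

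*Step 4: exactness at $K_1$.* The $N$-column of an automorphism is a frame with standard complement, so $\partial\kappa=0$.

Conversely, let $[M(v)]=0$. By (S1) there are a lattice space $Z$ and an isometry $w$ from $1_{Y\oplus Z}$ to $M(v)\oplus1_Z$. The matrix with columns $w$ and $v$ is an automorphism with the same corner as $v$.

*Step 5: exactness at $P_j$.* Since $M(v)\oplus(-1_N)$ is standard, $M(v)$ vanishes in $GW_j$.

Conversely, suppose $p\oplus1_Y\oplus(-1_N)\cong1_Y\oplus(-1_N)$. Restricting this isometry to $-1_N$ gives an embedding with positive complement $p\oplus1_Y$. By Step 1 it is a frame, so $[p]\in\operatorname{im}\partial$.

*Step 6: exactness at $GW_j$.* Projections have $\sigma_j=0$. Conversely, let $\sigma_j[e]=0$. After adding a standard form to $e$, there is an isometric embedding $b$ of some $-1_N$ into $e$, defined over $\mathcal B_j$, with positive complement.

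Choose a finite-range $b'=eb'$ close to $2b$. Then $-b'^\dagger\eta b'-1$ is close to 3, so Lemma 1 writes it as $\gamma^\dagger\gamma$ with $\gamma:N\to Z$. The column $(\gamma;b')$ is a finite-range isometric embedding of $-1_N$ into $1_Z\oplus e$.

In the splitting defined by $b$, its corner is close to 2 and hence invertible. The estimate of Step 1 shows that its complement is positive. That complement has the same class as $e$ in $GW_j$, and it is isometric to a projection by Lemma 2.

Changes of scalars take frames to frames and preserve complements, which gives the compatibility. ∎

Propositions 1 and 2, with $j=d-1$, give Eq. (1).

## IV. Classification of operations

**Lemma 4.** *For $j\ge1$, the algebraic $K_0$ of the idempotent completion of $\mathcal A_j$ vanishes, and $GW_j\cong L_{-j}(\mathbb F)$. The map from $L_0(\mathbb F[\mathbb Z^j])$ to $GW_j$ is the projection onto the top summand.*

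*Proof.* Let $\mathcal A^+$ and $\mathcal A^-$ consist of the lattice spaces whose support is bounded below and above, respectively, along the last axis. Their intersection $\mathcal A^0$ is equivalent to $\mathcal A_{j-1}$. The projections $\chi_a$ define Karoubi filtrations with $\mathcal A_j/\mathcal A^-\simeq\mathcal A^+/\mathcal A^0$.

The functors $X\mapsto\bigoplus_{n\ge0}z^{\pm n}X$ preserve norms and adjoints, and they are Eilenberg swindles on $\mathcal A^\pm$. By (L1) and induction, the boundary maps give
$$K^{\rm alg}_n(\mathcal A_j)\cong K^{\rm alg}_{n-j}(\mathbb F),\qquad L_n(\mathcal A_j)\cong L_{n-j}(\mathbb F).$$
The first group vanishes for $n\le0$. So hyperbolic forms have class zero, and $GW_j$ equals the Witt group $L_0(\mathcal A_j)$.

Ref. [20] imposes no norm bound on finite-range matrices. Forgetting the bound respects the filtrations and therefore the boundary maps, so (L2) gives the last claim. ∎

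The next lemma is a form of Lusztig's calculation [15]. By *Chern number* we mean the integral of the Chern character.

**Lemma 5.** *For $\mathbb F=\mathbb C$ and $j=2k\ge2$, the map $\sigma_j:\mathbb Z\to\mathbb Z$ is multiplication by $\pm2^{k-1}$.*

*Proof.* A translation-invariant form has positive and negative bundles $V_\pm$ over the Brillouin torus. Its signature $[V_+]-[V_-]$ depends only on its Witt class and is multiplicative under tensor products. Since $V_+\oplus V_-$ is stably trivial, the top Chern number of the signature is $-2$ times that of $V_-$.

By (L2), the Witt group for $j=2$ is generated by $\langle1\rangle$ and a top class $h$. The top class for $j=2k$ is $\pm h^{\otimes k}$, because $\langle i\rangle^{\otimes k}$ generates $L_{-2k}(\mathbb C)$.

To evaluate $h$, consider the following relative of the matrices used for Clifford QCA [9]:
$$H=\begin{pmatrix}2\sin k_1&g\\ \bar g&2\sin k_2\end{pmatrix},\qquad g=1+e^{ik_1}+e^{ik_2}-e^{i(k_1+k_2)} .$$
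We have $|g|^2=4+4\sin k_1\sin k_2$. So $\det H=-4$, and $H^{-1}$ has finite range.

The traceless part of $H$ is a positive multiple of $\operatorname{diag}(1,-1)$ only at $(\pi/2,-\pi/2)$. There $\partial_1g=-1-i$ and $\partial_2g=1-i$ are linearly independent over $\mathbb R$. Hence the negative bundle of $H$ has Chern number $\pm1$.

Since $H$ is an integer combination of $\langle1\rangle$ and $h$, the same is true of $h$. The signature of $h$ thus has Chern number $\pm2$, and that of $h^{\otimes k}$ has $\pm2^k$. ∎

*Proof of Theorem 1.* Proposition 1 gives $Q_1=P_0=\mathbb Z$. For $d\ge2$ we use Eq. (1). The map $\sigma_0$ is onto, and $GW_j=0$ for odd $j$.

For even $j\ge2$, the map $GW_j(\mathbb C)\to GW_j(\mathbb H)$ is onto by (L2). For $j\equiv0\pmod 4$, the map $GW_j(\mathbb R)\to GW_j(\mathbb C)$ is bijective. Lemma 5 and the multipliers in (K) therefore determine every $\sigma_j$ up to sign. With $t=2^{j/2-1}$, they are:

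| $j\bmod8$ | $\mathbb R$ | $\mathbb C$ | $\mathbb H$ |
|---|---|---|---|
| 0 | $\mathbb Z\xrightarrow{t}\mathbb Z$ | $\mathbb Z\xrightarrow{t}\mathbb Z$ | $\mathbb Z\xrightarrow{t}\mathbb Z$ |
| 2 | $0\to0$ | $\mathbb Z\xrightarrow{t}\mathbb Z$ | $\mathbb Z_2\xrightarrow{t}\mathbb Z_2$ |
| 3 | $0\to0$ | $0\to0$ | $0\to\mathbb Z_2$ |
| 4 | $\mathbb Z\xrightarrow{t/2}\mathbb Z$ | $\mathbb Z\xrightarrow{t}\mathbb Z$ | $\mathbb Z\xrightarrow{2t}\mathbb Z$ |
| 6 | $0\to\mathbb Z_2$ | $\mathbb Z\xrightarrow{t}\mathbb Z$ | $\mathbb Z_2\to0$ |
| 7 | $0\to\mathbb Z_2$ | $0\to0$ | $0\to0$ |

For $j\equiv1,5$ all groups vanish. For $j=2$ we have $t=1$, so $\sigma_2$ is bijective. This gives $Q_2=Q_3=Q_4=0$. In every higher dimension at most one end of Eq. (1) is nonzero, and reading it off gives Table II.

Finally, for $d\ge2$ every class is represented by some $zp+1-p$, whose strong invariant is $s[p]$. This vanishes because $[p]$ is already zero in algebraic $K_0$, by Lemma 4. ∎

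In example (2), $[p]=\partial\delta$, and $\delta$ generates $K_1(\mathcal B_5)=\mathbb Z$. The kernel of $\partial$ is $s(\operatorname{im}\sigma_4)=2\mathbb Z$, so $[p]\neq0$. Lemmas 1 and 2 preserve translation symmetry, so $p$ is translation invariant.

## V. Classification of states

Each row of Table I comes with a functor $\Phi$ from $\mathbb E$-spaces to $\mathbb F$-spaces. A state on $X$ is the same as a finite-range projection $p$ over $\mathbb E$ together with an isometry $\varphi:\Phi(p)\to X$, up to isometry of $p$:

- **A, AI, AII.** $\Phi$ is the direct sum, and $p$ is the pair of filled and empty subspaces.
- **AIII, BDI, CII.** $\Phi$ is the diagonal, $p=1_{X_2}$, and $\varphi=(q,1)$.
- **C, CI.** $\Phi$ extends scalars, and $p$ projects onto $\{\Gamma x=xi\}$ or $\{\Gamma x=x\}$, respectively.
- **D, DIII.** $\Phi$ restricts scalars. The operator $\Gamma$ makes $X$ an $\mathbb E$-space. Multiplication divided by $\sqrt2$ is a coisometry $\varphi:X\otimes_{\mathbb F}\mathbb E\to X$, and $p=\varphi^\dagger\varphi$.

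Operations act on $\varphi$ from the left. A product state has $p=1_Y$ and on-site $\varphi$, and its stabilizer consists of the unitaries $\varphi\Phi(u)\varphi^{-1}$. Every physical lattice space carries a product state, namely the Fock vacuum. Any lattice space can be padded to a physical one.

*Proof of Theorem 2.* Map $S_d$ to $P_d(\mathbb E)\cong Q_{d+1}(\mathbb E)$ by $(p,\varphi)\mapsto[p]$. The index commutes with $\Phi$, so $\Phi$ acts on $P_d$ as $\iota_{d+1}$.

The image is $\ker\iota_{d+1}$. Indeed, $\Phi(p)\cong X$ has class zero. Conversely, if $[\Phi(p)]=0$, then $\Phi(p\oplus1_Y)\cong\Phi(1_Y)$ for some $Y$, and this isometry defines a state.

A state prepared from a product state has $[p]=0$. Conversely, let $[p]=0$, and let $(1_{Y_0},\varphi_0)$ be a product state on the same space. By (S1) there is an isometry $w$ from $1_{Y_0\oplus Y}$ to $p\oplus1_Y$ for some $Y$. Then
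$$U=(\varphi\oplus1)\,\Phi(w)\,(\varphi_0\oplus1)^{-1}$$
prepares the given state, with ancillas, from the product state.

If the given state is itself a product state, $w$ can be built from (S1) alone. Then $U$ commutes with $\chi_0$ and has index zero. So all product states are equivalent, and $Q_d(\mathbb F)\to S_d$ is well defined.

An operation prepares a trivial state exactly when its product with some circuit fixes a product state. This happens exactly when its class lies in $\operatorname{im}\iota_d$.

Every state becomes disentanglable after adding a state with the opposite $[p]$, and disentanglable classes have inverses. So $S_d$ is a group and Eq. (3) is exact.

It remains to identify $\iota_d$. For the first six classes this is immediate. For the last four and even $d$, Eq. (1) presents $Q_d$ naturally as a quotient of $K_0(\mathcal B_{d-2})$, and (K) gives the multipliers. For $d=1$ we have $Q_1=P_0=K_0(\mathcal B_0)$. For odd $d\ge3$, one of the two groups is $Q_d(\mathbb C)=0$. ∎

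## VI. Periodic systems

Let $P^{\rm per}_j$ be the group of periodic projections modulo periodic isometries and periodic standard forms, allowing the period to increase. Then $P_0^{\rm per}=0$.

All constructions in Section III can be carried out periodically. Working modulo standard forms replaces the use of (S1): an invertible periodic operator relates spaces with equally many modes per cell, and a periodic permutation identifies such spaces. So Proposition 2 holds periodically, with all groups of forms and projections taken modulo standard ones.

We use one further observation. Multiplying the period along a stacking direction by $m$ turns a stack of $x$ into a stack of $mx$. Hence **stacks of torsion classes vanish** after the period is increased.

**Lemma 6.** *For $j\ge1$, the map $P_j^{\rm per}\to P_j$ is bijective.*

*Proof. Injectivity.* We use induction on $j$, treating a supercell as the unit cell. Let $p$ be periodic with $[p]=0$ in $P_j$. Decompose its Witt class as $\sum_Iw_I$ by (L2). The top component vanishes by Lemma 4.

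Suppose some $w_I$ with $I\ne\emptyset$ has infinite order, and choose $I$ maximal with this property. By Section IV, the negative bundle then has a nonzero Chern number on the torus spanned by $I$. This is impossible, since $p$ is positive. So the Witt class is a standard form plus stacks of torsion classes.

After increasing the period, the Witt class is standard. Hyperbolic forms are stably standard, because projective modules are stably free. By Step 5 of Proposition 2, $[p]=\partial\delta$ in $P_j^{\rm per}$ for a periodic $\delta$.

The strong class of $\delta$ lies in $\operatorname{im}\kappa$. By Proposition 1 and Lemma 4, this subgroup is generated by corners of translation-invariant automorphisms $U_e$. The periodic $\partial$ vanishes on these corners. Subtracting them, we may assume by (K) that $[\delta]$ is a sum of stacks of classes $\delta_I$ with $|I|<j$.

Each $\partial\delta_I$ lies in $P^{\rm per}_{|I|}$, which is finite by induction and Theorem 1. Since $\partial$ commutes with stacking, $[p]$ is a sum of stacks of torsion classes. It therefore vanishes.

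*Surjectivity.* By (K), every class in $\operatorname{im}\partial$ comes from a translation-invariant $\delta$. By Section IV, a nonzero class in $\ker\sigma_j$ comes from a translation-invariant Witt class of order two. Modulo trivial bundles, its negative bundle is torsion and has no top component. That bundle becomes stably trivial after increasing the period, and Step 6 of Proposition 2 gives a periodic projection with the required Witt class. ∎

*Proof of Theorem 3.* Parts (a) and (b) follow from Lemma 6 and Proposition 1.

For (c), the index of a shift is a difference of standard forms, so it vanishes for $d\ge2$. This proves necessity. We prove sufficiency by induction on $d$, including the case $d=1$ with no condition on $U$.

By Lemma 6, or trivially if $d=1$, the index of $U$ computed with periodic isometries is a difference of standard forms. Multiplying by a shift along the last axis cancels it. The decoupling step of Proposition 1 then gives a slab unitary $W$ that is periodic in the other directions.

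Repeat $W$ and its ancillas along the last axis, with a spacing that is a large multiple of the period. Call the result $\widetilde W$. Then $\widetilde WU$ commutes with the half-space projection at every one of these cuts. So both $\widetilde W$ and $\widetilde WU$ are stacks of periodic unitaries in dimension $d-1$.

Let $V$ be either of these lower-dimensional unitaries. Increasing the period replaces $V$ by $V^{\oplus m}$.

- If $d=1$, then $V\oplus V$ is a single gate.
- If $d=2$, the induction hypothesis applies to $V$ directly.
- If $d\ge3$, choose $m$ to annihilate the finite group $Q_{d-1}$, and apply the induction hypothesis to $V^{\oplus m}$.

Stacking the resulting layers and shifts gives the factorization of $U=\widetilde W^{-1}(\widetilde WU)$. ∎
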